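\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\nm}[1]{\Vert #1\Vert}

\begin{document}

\title[Regular coordinates from an averaged radial gauge]{Regular coordinates on manifolds with boundary\\ from an averaged radial gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

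\begin{abstract}
We give a short proof of Czimek's theorem that a compact $3$-manifold with boundary has $H^2$-regular coordinates of uniform size, given bounds for the Ricci curvature in $L^2$, the second fundamental form in $L^4$, and the volume radius. The higher regularity estimates are included. The coordinates come from a fixed point argument with the regularised Poincar\'e operator, and no elliptic boundary value problem is solved.

Czimek also states that the coordinates can be taken boundary harmonic. We show by a flat example that this stronger statement is false. We prove it under an additional, necessary, $H^{1/2}$-bound on the mean curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We return to a question studied by Czimek in \cite{Cz}.

\medskip
\emph{Do integral bounds on the curvature of a noncollapsed $3$-manifold and on the second fundamental form of its boundary give coordinates of a definite size in which the metric is controlled in $H^2$?}
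\medskip

Write $\Theta$ for the second fundamental form of $\pr M$, and
\[
r_{vol}(M,1):=\inf_{p\in M}\ \inf_{0<s<1}\frac{\vol_g B_g(p,s)}{\frac{4\pi}3s^3}
\]
for the volume radius. The main theorem of \cite{Cz} reads as follows.

\begin{theorem}[{Regular coordinates, \cite[Theorem 1.1]{Cz}}]\label{thm:intro}
Let $(M,g)$ be a smooth compact Riemannian $3$-manifold with boundary such that
\begin{equation}\label{eq:hyp}
\nm{\Ric}_{L^2(M)}\le\Lambda,\qquad \nm{\Theta}_{L^4(\pr M)}\le\Psi,\qquad r_{vol}(M,1)\ge v>0 .
\end{equation}
For $0<\eps<1$ there is $r=r(\Lambda,\Psi,v,\eps)>0$ such that every geodesic ball $B_g(p,r)$ carries coordinates with the following properties.
\begin{enumerate}
\item {\bf $L^2$-regularity.} With $e$ the Euclidean metric,
\begin{equation}\label{eq:H2}
(1-\eps)e\le g\le(1+\eps)e,\qquad r^{-1/2}\nm{\pr g}_{L^2}+r^{1/2}\nm{\pr^2g}_{L^2}<\eps .
\end{equation}
\item {\bf Higher regularity.} For every integer $m\ge1$,
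\[
\sum_{i,j}\nm{g_{ij}}_{H^{m+2}}\le C\sum_{k=0}^m\nm{\nabla^k\Ric}_{L^2(M)}+C_{r,m}\,\eps .
\]
\end{enumerate}
\end{theorem}

We prove this theorem in full, with an absolute constant $C$ in (2).

A second formulation, \cite[Theorem 3.1]{Cz}, asserts in addition that the coordinates are \emph{boundary harmonic}, so that $\pr M$ is a coordinate plane. \emph{We do not prove that formulation as stated, because it is false.} Under \eqref{eq:hyp} alone, no coordinates which flatten the boundary can satisfy uniform $H^2$-bounds (Proposition \ref{prop:counter}). What is missing is half a derivative of the mean curvature. With that hypothesis added, we prove the boundary harmonic formulation too (Theorem \ref{thm:bh}).

\subsection{Earlier work}
For manifolds without boundary, lower bounds on the harmonic radius come from Anderson's blow-up argument \cite{An}; see \cite{Pe} for integral curvature bounds. Boundary harmonic coordinates were developed in \cite{AKKLT}, under pointwise Ricci bounds and a Lipschitz bound on the mean curvature. An $H^{1/2}$-hypothesis on $\Theta$ appears in Graf's pinching theorem for the $3$-ball \cite{Gr}.

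The argument in \cite{Cz} follows the harmonic approach. It needs a trace estimate for the Gauss curvature of $\pr M$ in $H^{-1/2}$, a chain of Dirichlet and Neumann problems for the metric components, continuity of the harmonic norm under $H^2$-convergence, and a regularity theory for the blow-up limit. We use none of these. We do keep Anderson's blow-up scheme, and the doubling of the limit from \cite{Cz}, where the idea is attributed to L.~Andersson.

\subsection{The averaged radial gauge}
Normal coordinates centred at $z$ satisfy $\Ga^k_{ij}(y)(y-z)^i(y-z)^j=0$. It is well known that they lose derivatives. We impose instead a condition of the form
\[
D^2T\,\Ga^k=0,\qquad k=1,2,3,
\]
where $T$ integrates twice along segments and averages over their starting point $z$. Averaging recovers the derivatives: in this gauge $\Ga$ is an operator of order $-1$ applied to $\Rm+\Ga*\Ga$. Since only segments inside the domain are used, the estimates need no boundary condition and only Lipschitz control of the boundary.

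The operator $T$ is built from the regularised Poincar\'e operator studied by Costabel and McIntosh \cite{CM}. Such operators for the Hessian complex are a special case of those of \v Cap and Hu \cite{CH}. Controlling a connection by its curvature through a choice of gauge goes back to Uhlenbeck \cite{Uh}, and radial gauges were averaged for Yang--Mills fields by Tao and Tian \cite{TT}. Regular coordinates have been obtained from curvature bounds by other, elliptic, methods by Reintjes and Temple \cite{RT} and by Martino and Rivi\`ere \cite{MR}. We have not found the coordinate condition above in the literature.

\subsection{Overview of the paper}
Section \ref{sec:prelim} contains notation and two Euclidean lemmas. Section \ref{sec:precise} gives the precise statements and the counterexample. Theorem \ref{thm:intro} is proved in Sections \ref{sec:conv}--\ref{sec:higher}. The appendix treats boundary harmonic coordinates and is not needed for Theorem \ref{thm:intro}.

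\section{Notation, definitions and prerequisites}\label{sec:prelim}

\subsection{Basic notation}
Lowercase indices run from $1$ to $3$ and uppercase indices from $1$ to $2$. We write $x=(x',x^3)$ and
\[
B_r:=\{|x|<r\},\qquad B_r^d:=B_r\cap\{x^3\ge-d\}\quad(d\ge0).
\]
The \emph{face} of $B_r^d$ is its possibly empty intersection with $\{x^3=-d\}$. Constants $C$ are absolute unless they carry subscripts. We put $|\pr^kf|^2=\sum_{|\alpha|=k}|\pr^\alpha f|^2$, write $D^2f$ for the Euclidean Hessian, and use $*$ for bilinear expressions with constant coefficients. For a symmetric $2$-tensor $S$ let
\[
(\curl S)_{ijl}:=\pr_iS_{jl}-\pr_jS_{il}.
\]

\subsection{Two lemmas on star-shaped domains}
Let $B_*$ be the ball with centre $(0,0,\frac14)$ and radius $\frac18$. An open set $\Om\subset B_1$ is \emph{admissible} if it contains $B_*$ and is star-shaped with respect to each point of $B_*$. Such domains are uniformly Lipschitz. By Stein's extension theorem \cite[Chapter VI]{St}, the Sobolev and Gagliardo--Nirenberg inequalities hold on them with uniform constants.

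Fix $\theta\in C_c^\infty(B_*)$ with $\int\theta=1$. For an $\ell$-form $u$, $\ell\ge1$, set
\[
Ku(y):=\int\theta(z)\int_0^1t^{\ell-1}\,(y-z)\,\lrcorner\,u\big(z+t(y-z)\big)\,dt\,dz .
\]
We quote the following from \cite[Section 3]{CM}. The operator $K$ is pseudodifferential of order $-1$, with symbol locally in $S^{-1}_{1,0}$. For admissible $\Om$, $Ku|_\Om$ depends only on $u|_\Om$. Hence $K:W^{k,q}(\Om)\to W^{k+1,q}(\Om)$ is bounded for $k\ge0$ and $1<q<\infty$, uniformly in $\Om$. Finally, for $\ell$-forms $u$ and functions $f$ of any Sobolev regularity,
\begin{equation}\label{eq:homotopy}
u=dKu+Kdu,\qquad Kdf=f-\textstyle\int\theta f .
\end{equation}

For a symmetric $2$-tensor $S$ we define a function $TS$ by
\[
w_j:=K(S_{ij}\,dy^i),\qquad w:=w_j\,dy^j,\qquad TS:=Kw .
\]
Thus $T:L^4(\Om)\to W^{2,4}(\Om)$ is bounded and commutes with restriction to smaller admissible domains. By \eqref{eq:homotopy}, $TD^2f-f$ is affine.

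\begin{lemma}\label{lem:linear}
Let $\Om$ be admissible and let $S\in L^4(\Om)$ be symmetric with $D^2TS=0$. Then for $k\ge0$, $1<q<\infty$ and $m\ge1$, whenever the right-hand sides are finite,
\begin{align}
\nm{S}_{W^{k+1,q}}&\le C_{k,q}\nm{\curl S}_{W^{k,q}},\label{eq:lin1}\\
\nm{\pr^{m+1}S}_{L^2}&\le C\nm{\pr^m\curl S}_{L^2}+C_m\nm{S}_{H^m}.\label{eq:lin2}
\end{align}
\end{lemma}

\begin{proof}
Define $F$ by $F_{ij}\,dy^i=Kd(S_{ij}\,dy^i)$. It is obtained from $\curl S$ by applying $K$. By \eqref{eq:homotopy}, $S_{ij}=\pr_iw_j+F_{ij}$, and since $S$ is symmetric, $dw=-F_{ij}\,dy^i\wedge dy^j$. Applying \eqref{eq:homotopy} to $w$ gives
\[
S_{ij}=\pr_i\pr_jTS+F_{ij}+\pr_i(Kdw)_j .
\]
Thus $S=P\curl S$, where $P$ is a fixed operator of order $-1$ with the same locality property as $K$. (Cut-offs equal to $1$ on $B_1$ may be inserted in the compositions.) This proves \eqref{eq:lin1}. For $|\alpha|=m$ write
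\[
\pr^\alpha S=P\pr^\alpha\curl S+[\pr^\alpha,P]\curl S .
\]
The commutator has order $m-2$, so it maps $H^{m-1}(\Om)$ to $H^1(\Om)$. Taking $H^1$-norms and summing the squares over $\alpha$ gives \eqref{eq:lin2}.
\end{proof}

All our error terms are of one type. For a vector-valued function $Z$ and $m\ge0$, put
\[
E_m(Z):=\sum|\pr^{a_1}Z|\cdots|\pr^{a_l}Z|,
\]
summed over $l\ge1$ and $0\le a_j\le m$ with $\sum_j(a_j+1)\le m+2$.

\begin{lemma}\label{lem:GN}
Let $\Om$ be admissible, $Z\in H^{m+1}(\Om)$ and $\nm Z_{L^4}\le1$. For $0<\tau<1$,
\[
\nm{E_m(Z)}_{L^2}\le\tau\nm{\pr^{m+1}Z}_{L^2}+C_m\tau^{-4m}\nm Z_{L^4}.
\]
\end{lemma}

\begin{proof}
For a term with $l\ge2$ factors, the Gagliardo--Nirenberg inequality \cite{Ni} gives
\[
\nm{\pr^{a_j}Z}_{L^{2l}}\le C_m\nm Z_{L^4}^{1-\sigma_j}\nm Z_{H^{m+1}}^{\sigma_j},\qquad
\sigma_j=\frac{a_j+\frac34-\frac3{2l}}{m+\frac14}\ge\frac{a_j}{m+1}.
\]
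Here $\sigma:=\sum\sigma_j\le(m+\frac12-\frac l4)/(m+\frac14)\le4m/(4m+1)$. By H\"older's inequality the $L^2$-norm of the term is at most $C_m\nm Z_{L^4}^{1-\sigma}\nm Z_{H^{m+1}}^\sigma$. For $l=1$ the same holds with $\sigma=a_1/(m+1)$. Now apply Young's inequality, and absorb $\nm Z_{H^m}\le C\nm{E_m(Z)}_{L^2}$ into the left-hand side.
\end{proof}

\subsection{Riemannian geometry and charts}
We regard the Christoffel symbols as three symmetric $2$-tensors $\Ga^k$. In any coordinates,
\begin{equation}\label{eq:structure}
\pr g=g*\Ga,\qquad \curl\Ga=\Rm+\Ga*\Ga ,
\end{equation}
where $\Rm$ is the curvature tensor of type $(1,3)$. If $x=\psi(y)$, and $\gamma$ and $\Ga$ are the symbols in the coordinates $x$ and $y$, then
\begin{equation}\label{eq:change}
D\psi\,\Ga_{ij}=\pr_i\pr_j\psi+\gamma(\psi)(\pr_i\psi,\pr_j\psi).
\end{equation}
In dimension three $\Rm$ is a parallel linear function of $\Ric$. Differentiate \eqref{eq:structure}, replace $\pr^m\Rm$ by $\nabla^m\Rm$, and substitute \eqref{eq:structure} in the remaining terms. If $\frac12e\le g\le\lambda^2e\le2e$, this gives
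\begin{equation}\label{eq:diff}
\begin{aligned}
|\pr^m\curl\Ga|&\le C\lambda^m|\nabla^m\Ric|_g+C_mE_m(\Ga),\\
|\pr^{m+2}g|&\le C|\pr^{m+1}\Ga|+C_mE_m(\Ga).
\end{aligned}
\end{equation}
Replacing $g$ by $s^{-2}g$ multiplies $\nm{\nabla^m\Ric}_{L^2}$ by $s^{m+1/2}$ and $\nm\Theta_{L^4}$ by $s^{1/2}$.

\begin{definition}
A \emph{$(\de,r)$-chart at $p\in M$} is a diffeomorphism $\varphi$ of manifolds with boundary from some $B_r^d$ onto an open subset of $M$, such that
\[
\varphi(0)=p,\qquad g_{ij}(0)=e_{ij},\qquad r^{1/4}\nm{\pr g}_{L^4(B_r^d)}\le\de .
\]
We call $d$ its \emph{depth}.
\end{definition}

This notion is scale invariant and is preserved when $r$ is decreased. By Morrey's inequality $|g-e|\le C\de$. Let $\de$ be small. A curve from $p$ which leaves $\varphi(B_s^d)$ has length at least $(1-C\de)s$, so
\begin{equation}\label{eq:balls}
\varphi(B_s^d)\supset B_g(p,(1-C\de)s)\qquad(s\le r).
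\end{equation}
By the same argument and convexity, $\varphi$ is $(1+C\de)$-bi-Lipschitz on $B^d_{r/3}$.

The condition $g(0)=e$ can always be arranged by the Gram--Schmidt process, which preserves horizontal planes. We call this \emph{normalising} the chart. Starting from a finite atlas, we see that for a given smooth compact $M$ and $\de>0$, all points have $(\de,r)$-charts once $r$ is small enough.

On the face of a chart we write $\bar g$ for the induced metric and $N$ for the outward unit normal, and use the convention $\Theta_{AB}=g(\nabla_{\pr_A}\pr_B,N)$. A chart is \emph{boundary harmonic} if $\Delta_gx^k=0$, and $\Delta_{\bar g}x^A=0$ on the face.

\section{Precise statements and a counterexample}\label{sec:precise}

\begin{theorem}[Regular coordinates, precise version]\label{thm:main}
Assume \eqref{eq:hyp} and let $0<\eps<1$. There is $r_1(\Lambda,\Psi,v,\eps)>0$ such that for $r\le r_1$ every ball $B_g(p,r)$ carries smooth coordinates in which \eqref{eq:H2} holds and, for all $m\ge1$,
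\begin{equation}\label{eq:Hm}
\nm{\pr^{m+2}g}_{L^2}\le C\nm{\nabla^m\Ric}_{L^2(M)}+C_mr^{-m}\nm{\Ric}_{L^2(M)} .
\end{equation}
\end{theorem}

Theorem \ref{thm:intro} follows by summation, if we take $r$ so small that also $r^{1/2}\Lambda\le\eps$ and $\nm{g_{ij}}_{L^2}\le Cr^{3/2}\le\eps$.

\begin{theorem}[Boundary harmonic coordinates]\label{thm:bh}
Assume \eqref{eq:hyp} and let $0<\eps<1$. Assume also that $\tr\Theta=h|_{\pr M}$ for a smooth function $h$ with $\nm h_{H^1(M)}\le\Xi$. There is $r_1(\Lambda,\Psi,\Xi,v,\eps)>0$ such that for $r\le r_1$ every point is the centre of a boundary harmonic chart $B_r^d\to M$ in which \eqref{eq:H2} holds and, for all $m\ge1$,
\[
\nm{\pr^{m+2}g}_{L^2}\le C_m\Big(\nm{\nabla^m\Ric}_{L^2(M)}+\nm{\nabla^{m+1}h}_{L^2(M)}+r^{-m-1/2}\eps\Big).
\]
\end{theorem}

The extra hypothesis is a bound for $\tr\Theta$ in the trace space $H^{1/2}(\pr M)$. It is necessary. Indeed, in any chart $B_r^d\to M$ the mean curvature is the restriction to the face of
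\begin{equation}\label{eq:H}
-(g^{33})^{-1/2}\,\bar g^{AB}\Ga^3_{AB},
\end{equation}
where $\bar g^{AB}$ is the inverse of $(g_{AB})$. If $g$ is uniformly positive and bounded in $H^{m+2}$, then this function is bounded in $H^{m+1}$. The next proposition shows that the hypothesis does not follow from \eqref{eq:hyp}.

\begin{proposition}\label{prop:counter}
There are flat manifolds $M_k$ satisfying \eqref{eq:hyp} with constants independent of $k$, and points $p_k\in\pr M_k$, with the following property. For any $r,L>0$, only finitely many $p_k$ are the centre of a chart $B_r^0\to M_k$ with $L^{-1}e\le g\le Le$ and $\nm g_{H^2}\le L$.
\end{proposition}

\begin{proof}
Let $\mathbb T=\R/2\pi\mathbb Z$, $f_k(y)=k^{-2}\cos(ky^1)$, and
\[
M_k:=\{y\in\mathbb T^2\times\R:\ f_k(y)\le y^3\le f_k(y)+1\},\qquad p_k:=(0,0,k^{-2}),
\]
with the Euclidean metric. The shears $y\mapsto(y',y^3-f_k)$ are uniformly bi-Lipschitz maps onto $\mathbb T^2\times[0,1]$, and $|\Theta|\le1$. So \eqref{eq:hyp} holds uniformly. The mean curvature of the lower boundary is
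\[
H_k(y')=\pm\cos(ky^1)\big(1+k^{-2}\sin^2(ky^1)\big)^{-3/2}.
\]
Suppose the charts exist for infinitely many $k$. They cover geodesic balls of a fixed radius, and the functions \eqref{eq:H} are bounded in $H^1$ there. After shearing, the $H_k$ are therefore traces of a bounded sequence in $H^1$ of a fixed half-ball. Hence a subsequence converges in $L^2$ of a fixed disc. This is impossible, since $H_k\rightharpoonup0$ while the $L^2$-norms stay away from zero.
\end{proof}

\begin{remark}
Proposition \ref{prop:counter} contradicts Theorems 3.1(1) and 5.1 of \cite{Cz} (we use the numbering of the arXiv version). The gap is in Section 5.2.3 there. Convergence of $\tr\Theta$ in $H^{1/2}$ is deduced from $H^2$-convergence of the components $g_{AB}$. But $\Theta$ also contains derivatives of $g_{3A}$, whose convergence is established only afterwards, by means of that of $\tr\Theta$.
\end{remark}

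\section{Convergence of locally almost Euclidean manifolds}\label{sec:conv}

This section involves no curvature. It shows that very good charts of size one combine into good charts of any size, provided that volume grows at the Euclidean rate.

\begin{proposition}\label{prop:glue}
Let $(M_i,g_i,p_i)$ be compact connected pointed Riemannian $3$-manifolds with boundary. Suppose that every point of $M_i$ has a $(\de_i,1)$-chart, where $\de_i\to0$, and that for some $c>0$,
\[
\liminf_{i\to\infty}\vol B_{g_i}(p_i,R)\ge cR^3\qquad\text{for all }R>0 .
\]
Then, for any $\de,R>0$, infinitely many $p_i$ have a $(\de,R)$-chart.
\end{proposition}

\begin{proof}
We pass to subsequences freely.

\smallskip\noindent{\bf The limit is flat.}
By \eqref{eq:balls}, balls of radius $\frac14$ in $M_i$ are covered by a bounded number of balls of any given radius. As the $M_i$ are length spaces, the same follows for balls of any fixed radius, by enlarging the radius in steps of $\frac18$. By Gromov's precompactness theorem \cite[Section 8.1]{BBI}, $(M_i,p_i)$ converges in the pointed Gromov--Hausdorff sense to a complete length space $(X,p)$.

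Let $q_i\in M_i$ converge to $x\in X$, and let $d\in[0,\infty]$ be the limit of the depths of the charts at $q_i$. These charts are $(1+o(1))$-bi-Lipschitz, so $B(x,\frac14)$ is isometric to $B^d_{1/4}$. Isometries between subsets of $\R^3$ extend to rigid motions. Thus $X$ is a smooth flat manifold with totally geodesic, possibly empty, boundary.

\smallskip\noindent{\bf The limit is $\R^3$ or a half-space.}
Take a maximal $\frac18$-separated subset of $B(p,R)$, with $n$ points. For large $i$, the ball $B_{g_i}(p_i,R)$ is covered by $n$ balls of radius $\frac14$, each of volume less than one. So $n\ge cR^3$. The balls of radius $\frac1{16}$ about our points are disjoint, and each has at least half the Euclidean volume. Hence $\vol B(p,R)\ge c'R^3$ for large $R$, with $c'>0$.

Let $\hat X$ be $X$ if $\pr X=\emptyset$, and the double of $X$ otherwise. It is complete, connected and flat, so $\hat X=\R^3/G$ for a group $G$ of isometries acting freely. If $G$ is nontrivial it is infinite, because a finite group fixes the barycentre of an orbit. For any $n$, choose $n$ elements of $G$, and let $L$ bound the distance by which they move a lift of $p$. Each point of $B(p,R)$ has at least $n$ lifts in a ball of radius $R+L$, so $nc'R^3\le\frac{4\pi}3(R+L)^3$. Letting $R\to\infty$ and then $n\to\infty$ gives a contradiction. Thus $\hat X=\R^3$. If $\pr X\neq\emptyset$, it is the fixed set of an isometry, hence a plane. We may therefore take $X=\R^3$ or $X=\{x^3\ge0\}$.

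\smallskip\noindent{\bf Gluing the charts.}
Fix $R$, and let $\Phi_i:B_{g_i}(p_i,R+5)\to X$ be Gromov--Hausdorff approximations with $\Phi_i(p_i)=p$. Cover the closed ball of radius $R+3$ about $p$ by finitely many sets $V_a=B(x_a,s_a)\cap X$ with $s_a\le\frac1{16}$, such that either $x_a\in\pr X$ or $\mathrm{dist}(x_a,\pr X)\ge4s_a$. Write $tV_a=B(x_a,ts_a)\cap X$.

Choose charts $\varphi_{a,i}$ at points converging to $x_a$. If $x_a\in\pr X$, the depths tend to zero, so we can choose these points in $\pr M_i$. On the ball or half-ball of radius $3s_a$, the maps $\Phi_i\circ\varphi_{a,i}$ converge uniformly to a rigid motion onto $3V_a$. Composing $\varphi_{a,i}^{-1}$ with this motion gives coordinates $y_a=y_{a,i}$ with image $3V_a$ and
\[
\sup|y_a-\Phi_i|\to0 .
\]
By \eqref{eq:balls}, the transition map $\tau_{ab}=y_a\circ y_b^{-1}$ is defined on any given compact subset of $3V_a\cap3V_b$ for large $i$. It tends uniformly to the identity there, and its differential is almost orthogonal. By \eqref{eq:change}, $D^2\tau_{ab}\to0$ in $L^4$. Hence $\tau_{ab}\to\mathrm{id}$ in $W^{2,4}_{loc}$.

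Choose smooth $\chi_a\ge0$, compactly supported in $2V_a$ and equal to $1$ on $V_a$. On $U_i:=B_{g_i}(p_i,R+2)$, which is covered by the sets $y_b^{-1}(V_b)$, define
\[
Y_i:=\frac{\sum_a\chi_a(y_a)\,y_a}{\sum_a\chi_a(y_a)} .
\]
Since $W^{2,4}$ is an algebra, $Y_i\circ y_b^{-1}\to\mathrm{id}$ in $W^{2,4}(V_b)$, and hence in $C^1$. Like every $y_a$, the map $Y_i$ takes values in $X$ and sends exactly the boundary points to $\pr X$. So it is a local diffeomorphism into $X$, and $\sup|Y_i-\Phi_i|\to0$.

Two points with the same image are at distance $o(1)$. They therefore lie in one $y_b^{-1}(V_b)$, where $Y_i$ is injective because $V_b$ is convex. So $Y_i$ is an embedding. Its image meets the convex set $X\cap B(Y_i(p_i),R+1)$ in an open and relatively closed subset, since preimages stay in the compact ball of radius $R+\frac32$. Thus the image contains this set. In the coordinates $Y_i$ we have $g_i\to e$ uniformly and $\pr g_i\to0$ in $L^4$. Translating and normalising gives a $(\de,R)$-chart at $p_i$ for large $i$.
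\end{proof}

\section{Existence of regular coordinates}\label{sec:exist}

Throughout, $\de_0>0$ is a sufficiently small absolute constant. The proof has three steps.
\begin{itemize}
\item Section \ref{sec:gauge}. A $(\de_0,2)$-chart yields coordinates controlled by $\Ric$.
\item Section \ref{sec:flatten}. Flattening the boundary returns a chart controlled by $\Ric$ and $\Theta$.
\item Section \ref{sec:blowup}. With Proposition \ref{prop:glue}, this bounds the size of charts from below.
\end{itemize}

\subsection{Construction of the gauge}\label{sec:gauge}

\begin{proposition}\label{prop:gauge}
Suppose that $p$ has a $(\de_0,2)$-chart. Then there are smooth coordinates $y$ on an open set containing $B_g(p,\frac12)$, with $y(p)=0$ and $g(0)=e$, such that the following holds.
\begin{enumerate}
\item Their image is $\{y\in B_1:F(y)\ge0\}$, where $F$ is $C^1$ and $|DF-(0,0,1)|\le C\de_0$. The set $\Om:=\{y\in B_1:F(y)>0\}$ is admissible.
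\item On $\Om$ we have $D^2T\Ga^k=0$ and $\nm{g-e}_{L^\infty}+\nm\Ga_{L^4}\le C\de_0$.
\item $\nm{g-e}_{L^\infty(\Om)}+\nm{g-e}_{H^2(\Om)}+\nm\Ga_{H^1(\Om)}\le C\nm\Ric_{L^2(M)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf The fixed point.}
Let $\varphi:B_2^d\to M$ be the given chart. Extend its Christoffel symbols $\gamma$ to $B_2$ by even reflection across $\{x^3=-d\}$. Then $\gamma$ is continuous and $\nm\gamma_{L^4}\le C\de_0$. The set
\[
\mathcal K:=\{u\in W^{2,4}(B_1;\R^3):\ \nm u_{W^{2,4}}\le\de_0^{1/2}\}
\]
is convex and compact in $C^1(\overline{B_1})$. For $u\in\mathcal K$, the map $\psi=\mathrm{id}+u$ is a $C^1$-embedding of $B_1$ into $B_{3/2}$. Define $\Ga$ by \eqref{eq:change}, that is, $\Ga=D^2u+Q(u)$ with
\[
Q(u)_{ij}:=\big((D\psi)^{-1}-I\big)\pr_i\pr_ju+(D\psi)^{-1}\gamma(\psi)(\pr_i\psi,\pr_j\psi).
\]
Then $\nm{Q(u)}_{L^4}\le C\de_0$. Let $T_0S$ be $TS$ minus its first order Taylor polynomial at $0$. The map $u\mapsto-T_0Q(u)$ sends $\mathcal K$ into itself. It is continuous in $C^1$: if $u_n\to u$ in $C^1$ within $\mathcal K$, then $Q(u_n)\rightharpoonup Q(u)$ in $L^4$, and $T_0:L^4\to C^1$ is compact. Schauder's theorem gives a fixed point $u$. It satisfies $u(0)=0$, $Du(0)=0$, $\nm u_{W^{2,4}}\le C\de_0$, and
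\[
D^2T\Ga=D^2u+D^2TQ(u)=0\quad\text{on }B_1 .
\]
We take $y=(\varphi\circ\psi)^{-1}$ and $F=\psi^3+d$, where $\psi^3$ is the third component of $\psi$. The bounds in (1) and (2) are clear, and the coordinates cover $B_g(p,\frac12)$ as in \eqref{eq:balls}.

\smallskip\noindent{\bf The domain is admissible.}
Since $F(0)\ge0$, we have $F\ge\frac19$ on $B_*$. Let $y\in\Om$ and $z\in B_*$, and suppose that $F(w)=0$ for some $w$ on the segment $[y,z]$. From $F(z)-F(w)\ge\frac19$ we get $z^3-y^3\ge z^3-w^3\ge\frac1{10}$. Then $F$ increases along the segment from $y$ to $z$, contradicting $F(y)>F(w)$. So $\Om$ is admissible. The gauge condition therefore holds on $\Om$ and involves only $\Ga|_\Om$. From now on the extension of $\gamma$ plays no role.

\smallskip\noindent{\bf Smoothness.}
Approximating $\psi$ in $W^{2,4}_{loc}(\Om)$ by smooth maps shows that \eqref{eq:structure} holds on $\Om$ in the sense of distributions. Suppose that $\psi\in W^{k+2,4}(\Om)$, which is true for $k=0$. Since $g$ is smooth in the chart $\varphi$, we then have $\Ga\in W^{k,4}$ and $\Rm\in W^{k+1,4}$. By \eqref{eq:structure} and \eqref{eq:lin1},
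\[
\Ga\in W^{k,2q}\ \Longrightarrow\ \Ga\in W^{k+1,q}\qquad(2\le q\le4).
\]
Use this for $q=2,3,4$ in turn, with the embeddings $W^{1,2}\subset L^6$ and $W^{1,3}\subset L^8$. We obtain $\Ga\in W^{k+1,4}$, and \eqref{eq:change} gives $\psi\in W^{k+3,4}(\Om)$. By induction $\psi|_\Om$ is smooth up to the boundary.

\smallskip\noindent{\bf The estimate.}
By \eqref{eq:lin1}, \eqref{eq:structure} and $H^1\subset L^4$,
\[
\nm\Ga_{H^1}\le C\nm\Ric_{L^2}+C\nm\Ga_{L^4}^2\le C\nm\Ric_{L^2}+C\de_0\nm\Ga_{H^1}.
\]
We absorb the last term. The bounds on $g-e$ follow from $\pr g=g*\Ga$, $\pr^2g=g*(\pr\Ga+\Ga*\Ga)$ and $g(0)=e$.
\end{proof}

\subsection{Flattening the boundary}\label{sec:flatten}

\begin{lemma}\label{lem:flatten}
Let $\eta:=\nm\Ric_{L^2(M)}+\nm\Theta_{L^4(\pr M)}$. If $p$ has a $(\de_0,2)$-chart, then it has a $(C\eta,\frac14)$-chart. On the face of this chart, $\nm{\pr_A\bar g}_{L^4}\le C\eta$.
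\end{lemma}

\begin{proof}
Use the coordinates of Proposition \ref{prop:gauge}, and let $\Sigma=\{F=0\}$ be the image of the boundary. If $\Sigma$ misses $B_{1/4}$, restrict to $B_{1/4}$. Otherwise, rotate the coordinates by an angle $O(\de_0)$ so that a point of $\Sigma$ nearest to the origin is $(0,0,-d)$, with $0\le d<\frac14$ and with horizontal tangent plane. In the cylinder $\{|y'|<\frac14,\ |y^3|<\frac12\}$, the surface $\Sigma$ is then the graph of a smooth function $f(y')$ with
\[
f(0)=-d,\qquad Df(0)=0,\qquad|Df|\le C\de_0 .
\]
With $X(y')=(y',f(y'))$ we have
\[
\Theta_{AB}=g\big(\pr_A\pr_Bf\,\pr_3+\Ga(\pr_AX,\pr_BX),\,N\big),
\]
so $|D^2f|\le C(|\Theta|+|\Ga|)$. By the trace embedding $H^1(\Om)\to L^4(\Sigma)$, both $\Ga|_\Sigma$ and $D^2f$ are bounded by $C\eta$ in $L^4$. The chart $z\mapsto(z',z^3+f(z')+d)$ on $B^d_{1/4}$ has the required properties.
\end{proof}

\subsection{The blow-up argument}\label{sec:blowup}

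\begin{proposition}\label{prop:radius}
Under \eqref{eq:hyp} there is $r_0=r_0(\Lambda,\Psi,v)>0$ such that every point of $M$ has a $(\de_0,r_0)$-chart.
\end{proposition}

\begin{proof}
We may assume $M$ connected. Let $\rho(M)>0$ be the supremum of the $r\le1$ for which all points have $(\de_0,r)$-charts. Suppose that $\rho_i=\rho(M_i)\to0$ along a sequence satisfying \eqref{eq:hyp}, and multiply the metrics by $(9/\rho_i)^2$. Now every point of $M_i$ has a $(\de_0,8)$-chart, while some $p_i\in M_i$ has no $(\de_0,10)$-chart.

After rescaling, $\nm\Ric_{L^2}+\nm\Theta_{L^4}\to0$. Lemma \ref{lem:flatten}, applied at scale $4$, gives $(\de_i,1)$-charts at all points, with $\de_i\to0$. Moreover $\vol B(p_i,R)\ge\frac{4\pi}3vR^3$ for $R<9/\rho_i$. By Proposition \ref{prop:glue}, some $p_i$ has a $(\de_0,10)$-chart, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:H2} in Theorem \ref{thm:main}]
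Let $r\le r_0/4$ and pass to the metric $(2r)^{-2}g$. In this metric $p$ has a $(\de_0,2)$-chart, and $\eta_0:=\nm\Ric_{L^2}\le(2r)^{1/2}\Lambda$. Take the coordinates $y$ of Proposition \ref{prop:gauge}, and put
\[
\lambda^2:=1+\nm{g-e}_{L^\infty(\Om)}\le1+C\eta_0,\qquad x:=2r\lambda y .
\]
The factor $\lambda$ serves only to make the constant $C$ in \eqref{eq:Hm} independent of $m$. The coordinates $x$ cover the original ball $B_g(p,r)$. By Proposition \ref{prop:gauge}(3) and scaling, the original metric satisfies
\[
\nm{g-e}_{L^\infty}+r^{-1/2}\nm{\pr g}_{L^2}+r^{1/2}\nm{\pr^2g}_{L^2}\le Cr^{1/2}\Lambda
\]
in these coordinates. The right-hand side is less than $\eps$ for small $r$.
\end{proof}

\section{Higher regularity estimates}\label{sec:higher}

\begin{proof}[Proof of \eqref{eq:Hm}]
We continue with the rescaled metric and the coordinates $y$. By \eqref{eq:lin2} and \eqref{eq:diff}, on $\Om$,
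\[
\nm{\pr^{m+1}\Ga}_{L^2}+\nm{\pr^{m+2}g}_{L^2}\le C\lambda^m\nm{\nabla^m\Ric}_{L^2}+C_m\nm{E_m(\Ga)}_{L^2}.
\]
All terms are finite, and $\nm\Ga_{L^4}\le\min(1,C\eta_0)$. Lemma \ref{lem:GN}, with $\tau$ small depending on $m$, gives
\[
\nm{\pr^{m+2}g}_{L^2}\le C\lambda^m\nm{\nabla^m\Ric}_{L^2}+C_m\eta_0 .
\]
Passing from $y$ to $\lambda y$ multiplies the left-hand side by $\lambda^{-m-5/2}$, which cancels the factor $\lambda^m$. Undoing the rescaling multiplies it by $(2r)^{-m-1/2}$ and gives \eqref{eq:Hm}. This completes the proof of Theorems \ref{thm:main} and \ref{thm:intro}.
\end{proof}

\appendix
\section{Boundary harmonic coordinates}

Here we prove Theorem \ref{thm:bh}.

\subsection{Existence}
Boundary harmonic charts with control in $W^{1,4}$ exist under the original hypotheses.

\begin{proposition}\label{prop:bh}
Under \eqref{eq:hyp}, if $r$ is small in terms of $\Lambda,\Psi,v$, then every point has a boundary harmonic $(Cr^{1/2}(\Lambda+\Psi),r)$-chart.
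\end{proposition}

\begin{proof}
On a smooth bounded domain $G$ in $\R^2$ or $\R^3$, the operator $\Delta:W^{2,4}\cap W_0^{1,4}\to L^4$ is an isomorphism \cite[Theorem 9.15]{GT}. If $\nm{g-e}_{W^{1,4}}$ is small, then
\[
\nm{(\Delta_g-\Delta)u}_{L^4}\le C_G\nm{g-e}_{W^{1,4}}\nm u_{W^{2,4}} .
\]
So if $g-e$ is $O(\eta)$ in $W^{1,4}$, and a smooth function is $O(\eta)$-close in $W^{2,4}$ to a coordinate function, then so is the $g$-harmonic function with the same boundary values. It is smooth by elliptic regularity.

Pass to the metric $(16r)^{-2}g$. Proposition \ref{prop:radius} and Lemma \ref{lem:flatten} give an $(\eta,1)$-chart with coordinates $z$ and depth $d$, where $\eta=Cr^{1/2}(\Lambda+\Psi)$. If $d\ge\frac18$, solve $\Delta_gx=0$ on $B_{1/9}$ with boundary values $z$.

If $d<\frac18$, first solve $\Delta_{\bar g}\xi^A=0$ on the disc $|z'|<\frac34$ in the face, with boundary values $z^A$. Fix a smooth domain $G_0$ lying between the open upper half-balls of radii $\frac12$ and $\frac34$. On $G_0-(0,0,d)$, solve $\Delta_gx=0$ with boundary values $(\xi^1(z'),\xi^2(z'),z^3)$.

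In both cases $\nm{x-z}_{W^{2,4}(B^d_{1/9})}\le C\eta$, and $x^3=-d$ on the face. Hence $x$ maps $B^d_{1/9}$ diffeomorphically onto a relatively open subset of $\{x^3\ge-d\}$, which contains all points of this half-space within distance $\frac1{10}$ of $x(0)$. Translating and normalising preserve boundary harmonicity, and give a $(C\eta,\frac1{16})$-chart.
\end{proof}

\subsection{An integration by parts}
The next lemma is a relative of Reilly's formula \cite{Re}. In the rest of the paper $\nm\cdot$ is the $L^2$-norm.

\begin{lemma}\label{lem:reilly}
Let $g$ be a metric on $B_1^d$ with $\nm{g-e}_{W^{1,4}}$ sufficiently small. Let a symmetric tensor $S$ and a function $w$ be smooth and compactly supported in $B_1^d$, with $w=\bar g^{AB}S_{AB}$ on the face. Then
\[
\nm{\pr S}\le C\big(\nm{\curl S}+\nm{\pr(g^{ij}S_{ij})}+\nm{\pr w}\big).
\]
\end{lemma}

\begin{proof}
Replacing $g$ by $e$, and $w$ by $w+(\de^{AB}-\bar g^{AB})S_{AB}$, changes the right-hand side by at most $C\nm{g-e}_{W^{1,4}}\nm{\pr S}$. So we may assume $g=e$. Let $\mathcal R$ be the sum in parentheses, and write $\approx$ for equality up to $C\mathcal R\nm{\pr S}$. The form
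\[
J_{ij}(a,b):=\int(\pr_ia\,\pr_jb-\pr_ja\,\pr_ib)
\]
depends only on the values of $a$ and $b$ on the face, and $J_{AB}=0$. Since $\pr_jS_{jk}=\pr_k\tr S+O(|\curl S|)$,
\[
\nm{\pr S}^2\approx\int\pr_iS_{jk}\,\pr_jS_{ik}\approx J_{ij}(S_{jk},S_{ik})=2J_{A3}(S_{33},S_{A3})+2J_{A3}(S_{3B},S_{AB}).
\]
In the first term on the right we may replace $S_{33}$ by $\tr S-w$, so this term is $\approx0$. In the second we may replace $S_{AB}$ by $\hat S_{AB}+\de_{AB}w$, where $\hat S_{AB}=S_{AB}-\de_{AB}S_{CC}$. Up to $O(|\curl S|)$,
\[
\pr_A\hat S_{AB}=0,\qquad\pr_3\hat S_{AB}=\pr_BS_{3A}-\de_{AB}\,\pr_CS_{3C}.
\]
Hence $J_{A3}(S_{3B},S_{AB})\approx J_{AB}(S_{3B},S_{3A})=0$, and so $\nm{\pr S}^2\le C\mathcal R\nm{\pr S}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bh}}
Take a boundary harmonic chart of radius $4r$ from Proposition \ref{prop:bh}. Pass to the metric $(2r)^{-2}g$, and replace $h$ by $2rh$. Put $Z=(\Ga,h)$. Sobolev's inequality in the $(\de_0,r_0)$-chart at $p$ bounds the original $h$ in $L^4$ there, so
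\[
\zeta:=\nm Z_{L^4(B_1^d)}\le Cr^{1/2}(\Lambda+\Psi)+C_{r_0}r^{1/4}\,\Xi .
\]
This is as small as we wish when $r$ is small. The harmonicity conditions say that
\begin{equation}\label{eq:bhc}
g^{ij}\Ga^k_{ij}=0\quad\text{in }B_1^d,\qquad\quad\bar g^{AB}\Ga^k_{AB}=hN^k\quad\text{on the face},
\end{equation}
where $N^k=-(g^{33})^{-1/2}g^{3k}$.

Fix $m\ge0$ and set
\[
\mathcal A_m:=\nm{\nabla^m\Ric}+\nm{\nabla^{m+1}h},\qquad X(t):=\nm{\pr^{m+1}Z}_{L^2(B_t^d)} .
\]
For $\frac12\le s<t\le1$, let $\chi$ be a cut-off supported in $B_t$, equal to $1$ on $B_s$, with $|\pr\chi|\le C/(t-s)$. For a multi-index $\alpha$ with $|\alpha|=m$ and $\alpha_3=0$, apply Lemma \ref{lem:reilly} to
\[
S=\chi\,\pr^\alpha\Ga^k,\qquad w=\bar g^{AB}S_{AB}-\chi\,\pr^\alpha\big(\bar g^{AB}\Ga^k_{AB}-hN^k\big).
\]
By \eqref{eq:bhc}, $w$ has the required values on the face, and the terms containing $\pr^{m+1}\Ga$ cancel in $\pr w$ and in $\pr(g^{ij}S_{ij})$. Using \eqref{eq:diff}, $\pr g=g*\Ga$ and $|\pr^{m+1}h|\le C_m(|\nabla^{m+1}h|_g+E_m(Z))$, we find that $\nm{\pr\pr^\alpha\Ga}_{L^2(B_s^d)}$ is at most
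\begin{equation}\label{eq:tang}
C_m\mathcal A_m+C_m(t-s)^{-1}\nm{E_m(Z)}_{L^2(B_t^d)} .
\end{equation}
Further normal derivatives can be traded for tangential ones, one at a time, with errors of the same form. Indeed, $\pr_3\Ga^k_{Aj}=\pr_A\Ga^k_{3j}+(\curl\Ga^k)_{3Aj}$, and \eqref{eq:bhc} expresses $\Ga^k_{33}$ through the other components. So $X(s)$ is also bounded by \eqref{eq:tang}. The interior of $B_t^d$ is admissible, and Lemma \ref{lem:GN} with $\tau=(t-s)/(2C_m)$ gives
\[
X(s)\le\tfrac12X(t)+C_m\mathcal A_m+C_m(t-s)^{-4m-1}\zeta .
\]
As in \cite[Lemma 1.1]{GG}, iterate this along $t_j=1-\frac12\kappa^j$, where $\kappa^{4m+1}=\frac34$. Since $X(1)<\infty$, we obtain $X(\frac12)\le C_m(\mathcal A_m+\zeta)$. By \eqref{eq:diff} and Lemma \ref{lem:GN},
\[
\nm{\pr^{m+2}g}_{L^2(B^d_{1/2})}\le C_m(\mathcal A_m+\zeta).
\]
For $m=0$ we have $\mathcal A_0\le(2r)^{1/2}(\Lambda+\Xi)$, so together with the $W^{1,4}$-bound of Proposition \ref{prop:bh} this gives \eqref{eq:H2} for small $r$. For $m\ge1$, taking $r$ so small that $\zeta\le\eps$ and undoing the rescaling gives the higher estimates. \qed

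\end{document}
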